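\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\norm}[1]{\left\|#1\right\|_2}
\DeclareMathOperator{\tr}{tr}

\title{Fast approximation of statistical leverage from second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{statistical leverage scores} of an $n\times d$ matrix are the diagonal entries of the orthogonal projector onto its column space. Drineas, Magdon-Ismail, Mahoney, and Woodruff proved that, for a tall matrix, all of them can be approximated to relative error $\epsilon$ much faster than by a QR decomposition. Their proof and its successors rest on a fast subspace embedding with nearly $d$ rows, and hence on a spectral concentration theorem for random matrices. We give a short, self-contained proof that needs no subspace embedding, no matrix concentration, and no Johnson--Lindenstrauss lemma. Its probabilistic ingredients are one variance computation and Markov's inequality. The algorithm keeps a moving average of sketched Gram matrices and reports the median of the resulting estimates. It runs in $O(\epsilon^{-2}(nd+d^3)\ln n)$ time, which is within the original bound for all values of the parameters.
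\end{abstract}

\section{Introduction}

Leverage scores measure how strongly each row of a matrix influences its column space. They serve as regression diagnostics and as sampling probabilities in randomized matrix algorithms. Reading them off a QR decomposition of an $n\times d$ matrix costs $O(nd^2)$ time, and the main theorem of Drineas, Magdon-Ismail, Mahoney, and Woodruff~\cite{DMMW} says that relative-error approximations are much cheaper.

That theorem follows quickly once one has a fast sketch with about $d$ rows that preserves the length of every vector in the column space. Nearly all of the difficulty lies in proving that such a sketch exists. In this paper we prove the theorem without one.

\subsection{Overview and definitions}

\begin{definition}
Let $A\in\R^{n\times d}$ have rank $d$, and write $A=UC$, where $U\in\R^{n\times d}$ has orthonormal columns and $C\in\R^{d\times d}$ is invertible. Let $a_i$ and $u_i$ be the $i$-th rows of $A$ and $U$, written as column vectors, so that $a_i=C^Tu_i$. The \emph{leverage scores} of $A$ are
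\begin{equation}\label{eq:lev}
\ell_i=\norm{u_i}^2=a_i^T(A^TA)^{-1}a_i,\qquad i=1,\ldots,n,
\end{equation}
and the \emph{coherence} of $A$ is $\max_i\ell_i$.
\end{definition}

\noindent The matrices $U$ and $C$ appear only in the analysis. As usual, arithmetic operations, square roots, and draws of a random index have unit cost.

\subsection{Our main result}

\begin{theorem}\label{thm:main}
Let $A\in\R^{n\times d}$ have rank $d$, with $n\ge2$, and let $\epsilon\in(0,1/2]$. Algorithm~\ref{alg:main} outputs numbers $\tilde\ell_1,\ldots,\tilde\ell_n$ that, with probability at least $0.8$, satisfy
\[
|\tilde\ell_i-\ell_i|\le\epsilon\,\ell_i\qquad\text{for all } i\in\{1,\ldots,n\}.
\]
Its running time is $O\left(nd\,\epsilon^{-2}\ln n+d^3\epsilon^{-2}\ln n\right)$.
\end{theorem}

\noindent Theorem~1 of~\cite{DMMW} asserts the existence of an algorithm with the same accuracy and success probability and, for $d\le n\le e^d$, with running time
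\begin{equation}\label{eq:old}
O\left(nd\ln(d/\epsilon)+nd\,\epsilon^{-2}\ln n+d^3\epsilon^{-2}(\ln n)\ln(d/\epsilon)\right).
\end{equation}
Since $\ln(d/\epsilon)\ge\ln2$, Theorem~\ref{thm:main} gives that assertion in full, by a different algorithm and without the assumption $n\le e^d$. In particular, $\max_i\tilde\ell_i$ approximates the coherence to relative error $\epsilon$.

\subsection{Significance and related work}

\textbf{Earlier proofs.}
The proofs of~(\ref{eq:old}) that we know all have two steps. The first replaces $A^TA$ in~(\ref{eq:lev}) by a spectral approximation, obtained from a subspace embedding. The second estimates the $n$ resulting norms by the Johnson--Lindenstrauss lemma. In~\cite{DMMW} the embedding is a subsampled randomized Hadamard transform, whose analysis combines a bound on row norms with a matrix concentration inequality~\cite{DMMS,Tropp}. Later versions use sparse embeddings~\cite{CW,NN} or recursive row sampling~\cite{CLMMPS}; see~\cite{Woodruff} for an exposition. Row sampling relies on the matrix Chernoff bound. Sparse embeddings with nearly $d$ rows have been analyzed through high trace moments~\cite{NN}, trace inequalities~\cite{Cohen}, and recently, with optimal parameters, an operator model for the moments~\cite{Heidary}. One-sided embeddings suffice for several related problems~\cite{CEMT,Beretta}, but establishing them also takes substantial random matrix theory.

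There is a well-known embedding with an elementary proof: CountSketch with $O(d^2/\epsilon^2)$ rows needs only a second moment~\cite{MM,NN}. However, the QR decomposition of that sketch costs order $d^4/\epsilon^2$, which does not fit in~(\ref{eq:old}). The usual remedy is to follow it by one of the embeddings above. We show that the second moment alone is enough.

\textbf{Ideas that we borrow.}
Sketching once to invert cheaply, and again to compute norms cheaply, is the plan of~\cite{DMMW}; the second sketch also appears in work on effective resistances~\cite{SS}. Lemma~\ref{lem:var} is the standard variance bound for CountSketch~\cite{CCF,TZ}. Amplification by medians is classical~\cite{JVV}, and Clarkson and Woodruff~\cite[Section~6]{CW} apply it to independent runs of their leverage score algorithm. Following the trace of an inverse while positive semidefinite terms are added is the idea behind the barrier method~\cite{BSS,SV}. Expected inverses of sketched Gram matrices are studied in~\cite{DLDM}, and weighted averages of random Hessian estimates in~\cite{NDM}. Lemma~\ref{lem:median} is an instance of the drift argument that counts the returns of a Markov chain to a set, as in~\cite{Rosenthal}.

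\textbf{Remark.}
What we believe to be new is the one-step inequality~(\ref{eq:key}) for a moving average, and its use in place of a subspace embedding. Our aim is a simple proof. We have not optimized constants, and asymptotically faster methods based on fast matrix multiplication are known; see, \emph{e.g.},~\cite{CCKW,CLMMPS}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and computes the variance. Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:disc} closes with two comments. No cited result is used in any proof.

\section{Preliminaries on linear algebra and CountSketch}\label{sec:prelim}

\subsection{Basic linear algebra and notation}

We write $[n]=\{1,\ldots,n\}$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. This order is preserved by $X\mapsto B^TXB$, and on positive definite matrices it is reversed by inversion. We measure how far a positive definite matrix $X$ is from the identity by the matrix
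\begin{equation}\label{eq:Delta}
\Delta(X)=X+X^{-1}-2I=(X-I)X^{-1}(X-I)\succeq0 .
\end{equation}

\subsection{The CountSketch matrix}

An $r\times p$ \emph{CountSketch} matrix $S$ has a single nonzero entry in each column $j$, namely a uniform sign $\sigma_j$ in a uniform row $h_j\in[r]$. All $2p$ choices are independent. Thus $Sx$ can be computed in $O(p+r)$ time.

\begin{lemma}\label{lem:var}
We have $\E[S^TS]=I$, and for all $x,y\in\R^p$,
\[
\E\left[\left(x^T(S^TS-I)y\right)^2\right]\le\frac2r\norm{x}^2\norm{y}^2 .
\]
\end{lemma}

\begin{proof}
The matrix $S^TS-I$ has zero diagonal, and its $(j,k)$ entry for $j\ne k$ is $\sigma_j\sigma_k\mathbf 1[h_j=h_k]$. The entries with $j<k$ have mean zero and variance $1/r$. They are uncorrelated, because in the product of two of them some sign occurs exactly once. So the expectation equals
\[
\frac1r\sum_{j<k}(x_jy_k+x_ky_j)^2\le\frac2r\sum_{j\ne k}x_j^2y_k^2\le\frac2r\norm{x}^2\norm{y}^2 .\qedhere
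\]
\end{proof}

\section{Our main algorithm}\label{sec:alg}

\subsection{Outline of the approach}

A CountSketch $S$ with $O(d/\epsilon^2)$ rows gives a cheap, unbiased estimate $(SA)^T(SA)$ of $A^TA$. We cannot simply substitute it into~(\ref{eq:lev}), since it may be singular or nearly so. We therefore work in rounds, and mix each new estimate with a small fraction $\theta$ of the matrix from the previous round. The inverse can then grow by a factor of at most $1/\theta$ per round, whatever the new sketch does. This crude deterministic bound is what allows a variance computation to control the inverse.

A given round may be inaccurate for some rows. We will show that each row is estimated well in most rounds, so that the median over the rounds is accurate.

\subsection{Approximating all the leverage scores}

Algorithm~\ref{alg:main} uses the parameters
\begin{equation}\label{eq:params}
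\eta=\frac\epsilon5,\qquad \theta=\frac1{64},\qquad
r_1=\left\lceil\frac{2^{15}d}{\eta^2}\right\rceil,\qquad
r_2=\left\lceil\frac{2^{7}}{\eta^2}\right\rceil,\qquad
q=\left\lceil\log_2\frac{30nd}{\eta^3}\right\rceil .
\end{equation}

\begin{algorithm}[ht]
\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Input:} $A\in\R^{n\times d}$ of rank $d$, and $\epsilon\in(0,1/2]$.

\smallskip
\textbf{Output:} estimates $\tilde\ell_1,\ldots,\tilde\ell_n$.
\begin{enumerate}
\item If $\epsilon\le1/d$, compute the scores exactly by a QR decomposition and return them.
\item Set $M_0=0\in\R^{d\times d}$. \textbf{For} $t=1,\ldots,q$:
\begin{enumerate}
\item Draw new independent CountSketch matrices $S_t\in\R^{r_1\times n}$ and $\Pi_t\in\R^{r_2\times d}$.
\item Set $M_t=\theta M_{t-1}+(1-\theta)(S_tA)^T(S_tA)$.
\item If $M_t$ is invertible, let $L_t$ be the inverse of its lower Cholesky factor, so that $L_t^TL_t=M_t^{-1}$. Otherwise let $L_t=0$.
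\item Form $\Pi_tL_t$, and compute $\ell_{i,t}=\norm{(\Pi_tL_t)a_i}^2$ for all $i\in[n]$.
\end{enumerate}
\item \textbf{Return}, for each $i\in[n]$, a median $\tilde\ell_i$ of $\ell_{i,1},\ldots,\ell_{i,q}$.
\end{enumerate}
\end{minipage}}
\caption{Leverage scores from a moving average of sketches.}
\label{alg:main}
\end{algorithm}

\section{Proof of our main theorem}\label{sec:proof}

\subsection{Sketch of the proof}

We fix a row and attach to round $t$ a single number $V_t\ge0$ that bounds all the errors relevant to that row. The round is accurate if $V_t\le1$. The conditional mean of $V_t$ is at most $(1+V_{t-1})/32$, and any sequence with this property is at most $1$ in a majority of the rounds, except with probability exponentially small in $q$. A union bound over the rows finishes the proof.

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that the algorithm does not stop in Step~1. Fix $i\in[n]$. If $a_i=0$, then $\tilde\ell_i=\ell_i=0$, so assume that $a_i\ne0$ and put $v=u_i/\norm{u_i}$. Define
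\[
H_t=U^TS_t^TS_tU,\qquad Z_t=C^{-T}M_tC^{-1},\qquad X_t=Z_t+\theta^t\lambda I,
\qquad\text{where }\lambda=\frac{\eta}{3d}.
\]
Thus $Z_t$ is $M_t$ in the coordinates where $A^TA$ becomes the identity, and $X_t$ is a small positive definite perturbation of it. Step~2(b) gives
\begin{equation}\label{eq:rec}
X_0=\lambda I,\qquad X_t=\theta X_{t-1}+(1-\theta)H_t .
\end{equation}
Let $\gamma_t$ be the relative error caused by $\Pi_t$, defined by
\begin{equation}\label{eq:gamma}
\ell_{i,t}=(1+\gamma_t)\norm{L_ta_i}^2,
\end{equation}
with $\gamma_t=0$ if $t=0$ or $L_ta_i=0$. Finally, let
\[
V_t=\frac1{\eta^2}\left(v^T\Delta(X_t)v+\frac1d\tr\Delta(X_t)+\gamma_t^2\right).
\]
All three terms are nonnegative. Since $X_t^{-1}\preceq 2I+\Delta(X_t)$ and $\eta\le1$,
\begin{equation}\label{eq:trace}
\tr X_t^{-1}\le d\,(2+V_t).
\end{equation}
Write $\E_{t-1}$ for the expectation conditional on the sketches of rounds $1,\ldots,t-1$. We need three lemmas.

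\begin{lemma}\label{lem:good}
If $t\in[q]$ and $V_t\le1$, then $|\ell_{i,t}-\ell_i|\le\epsilon\,\ell_i$.
\end{lemma}

\begin{lemma}\label{lem:drift}
For every $t\in[q]$, we have $\E_{t-1}[V_t]\le(1+V_{t-1})/32$.
\end{lemma}

\begin{lemma}\label{lem:median}
The probability that $V_t>1$ for at least half of the $t\in[q]$ is at most $2^{-q}(1+V_0)$.
\end{lemma}

\noindent To deduce the theorem, note that $V_0=2(\lambda+\lambda^{-1}-2)/\eta^2$, so that $1+V_0\le2/(\lambda\eta^2)=6d/\eta^3$. By the choice of $q$, the probability in Lemma~\ref{lem:median} is at most $1/(5n)$. Outside that event, Lemma~\ref{lem:good} places more than half of the numbers $\ell_{i,t}$, and hence their median, in the interval $[(1-\epsilon)\ell_i,(1+\epsilon)\ell_i]$. A union bound over $i\in[n]$ gives success probability at least $0.8$.

\paragraph{Proof of Lemma~\ref{lem:good}.}
By~(\ref{eq:trace}), $\tr X_t^{-1}\le3d$. Hence $X_t\succeq I/(3d)$, that is, $\lambda I\preceq\eta X_t$, and so
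\begin{equation}\label{eq:XZ}
(1-\eta)X_t\preceq Z_t\preceq X_t .
\end{equation}
In particular $M_t$ is invertible, and $\norm{L_ta_i}^2=a_i^TM_t^{-1}a_i=\ell_i\,v^TZ_t^{-1}v$.

For $x>0$, the number $1$ lies between $x^{-1/2}$ and $x^{1/2}$, so $(x^{-1/2}-1)^2\le x+x^{-1}-2$. Applying this to the eigenvalues of $X_t$ gives
\[
\bigl\|X_t^{-1/2}v-v\bigr\|_2^2\le v^T\Delta(X_t)v\le\eta^2 .
\]
By the triangle inequality, $(1-\eta)^2\le v^TX_t^{-1}v\le(1+\eta)^2$. Combining this with~(\ref{eq:gamma}), (\ref{eq:XZ}), and $|\gamma_t|\le\eta$, we get
\[
1-5\eta\le(1-\eta)^3\le\frac{\ell_{i,t}}{\ell_i}\le\frac{(1+\eta)^3}{1-\eta}\le1+5\eta .
\]
The last inequality amounts to $8\eta+\eta^2\le1$, which holds as $\eta\le1/10$. \qed

\paragraph{Proof of Lemma~\ref{lem:drift}.}
Abbreviate $X=X_t$, $Y=X_{t-1}$, and $H=H_t$. Since $H\succeq0$, Eqn.~(\ref{eq:rec}) gives $X\succeq\theta Y$. Therefore $X^{-1}\preceq\theta^{-1}Y^{-1}$, and by~(\ref{eq:Delta}),
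\[
\Delta(X)\preceq\theta^{-1}(X-I)\,Y^{-1}(X-I).
\]
Substitute $X-I=\theta(Y-I)+(1-\theta)(H-I)$. Given the earlier rounds, $Y$ is fixed and $H-I$ has mean zero, so the cross terms vanish in expectation. Using $(1-\theta)^2\le1$,
\[
\E_{t-1}[\Delta(X)]\preceq\theta\,\Delta(Y)+\theta^{-1}\,\E_{t-1}\left[(H-I)Y^{-1}(H-I)\right].
\]
Let $b_1,\ldots,b_d$ be the columns of $Y^{-1/2}$, so that $Y^{-1}=\sum_jb_jb_j^T$. At a unit vector $w$, the quadratic form of the last expectation is $\sum_j\E_{t-1}[(b_j^T(H-I)w)^2]$. By Lemma~\ref{lem:var} with $x=Ub_j$ and $y=Uw$, this is at most $(2/r_1)\sum_j\norm{b_j}^2=(2/r_1)\tr Y^{-1}$. Hence
\begin{equation}\label{eq:key}
\E_{t-1}[\Delta(X_t)]\preceq\theta\,\Delta(X_{t-1})+\frac{2\tr X_{t-1}^{-1}}{\theta r_1}\,I .
\end{equation}
Also, $\Pi_t$ is independent of $S_t$ and the earlier rounds, which together determine $L_ta_i$. So Lemma~\ref{lem:var} with $x=y=L_ta_i$ gives $\E_{t-1}[\gamma_t^2]\le2/r_2$. We apply~(\ref{eq:key}) to each of the first two terms of $V_t$, and then use~(\ref{eq:trace}) and~(\ref{eq:params}):
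\[
\E_{t-1}[V_t]\le\theta V_{t-1}+\frac{4\tr X_{t-1}^{-1}}{\theta r_1\eta^2}+\frac2{r_2\eta^2}
\le\frac{V_{t-1}}{64}+\frac{2+V_{t-1}}{128}+\frac1{64}.
\]
The right side is at most $(1+V_{t-1})/32$. \qed

\paragraph{Proof of Lemma~\ref{lem:median}.}
Let $N_t$ be the number of $s\in[t]$ with $V_s>1$, with $N_0=0$, and let $W_t=16^{N_t}(1+V_t)$. If $V_t>1$, then $16(1+V_t)\le32V_t$. So $W_t\le16^{N_{t-1}}(1+32V_t)$ whether or not $V_t>1$, and Lemma~\ref{lem:drift} gives
\[
\E_{t-1}[W_t]\le16^{N_{t-1}}(2+V_{t-1})\le2W_{t-1}.
\]
Thus $\E[W_q]\le2^q(1+V_0)$. If $N_q\ge q/2$, then $W_q\ge4^q$, so Markov's inequality yields $\Prob[N_q\ge q/2]\le2^{-q}(1+V_0)$. \qed

\paragraph{Running time.}
If $\epsilon\le1/d$, Step~1 costs $O(nd^2)=O(nd/\epsilon)$. Otherwise $1/\epsilon<d\le n$, so $q=O(\ln n)$. In each round, forming $S_tA$ and $M_t$ costs $O(nd+r_1d^2)$. Computing $L_t$ costs $O(d^3)$; a singular $M_t$ is detected by a zero pivot. Forming $\Pi_tL_t$ costs $O(d^2+r_2d)$, and applying it to all $n$ rows costs $O(ndr_2)$. A round therefore costs $O(\epsilon^{-2}(nd+d^3))$. The medians take $O(nq)$ time by linear-time selection. The total is $O(\epsilon^{-2}(nd+d^3)\ln n)$, which completes the proof of Theorem~\ref{thm:main}. \qed

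\section{Discussion}\label{sec:disc}

\subsection{The averages are not $(1\pm\epsilon)$ spectral approximations}

The argument does not prove the usual embedding property in disguise, because that property is false for $M_t$. Let $A=U$ consist of the first $d$ columns of the identity, fix $\epsilon$, and let $d$ grow. With probability at least $1-e^{-d(d-1)/(2r_1)}$, which tends to one, two of the first $d$ columns of $S_t$ have their nonzero entry in the same row. Then $H_t$ has an eigenvalue at least $2$. So $M_t$ has an eigenvalue at least $2(1-\theta)>1+\epsilon$, although $A^TA=I$. The algorithm succeeds because such errors affect any particular row in only a minority of the rounds.

\subsection{Sparse inputs and smaller failure probability}

The matrix $A$ is accessed only through the products $S_tA$ and $(\Pi_tL_t)a_i$. If it has $\mathrm{nnz}(A)$ nonzero entries, a round therefore costs $O(\epsilon^{-2}(\mathrm{nnz}(A)+n+d^3))$. Taking $q=\lceil\log_2(6nd/(\delta\eta^3))\rceil$ rounds lowers the failure probability to any given $\delta\in(0,1/5)$, with no other change in the algorithm or its accuracy analysis.

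\begin{thebibliography}{99}
\small

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem{Beretta} L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and D.~P. Woodruff. Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.

\bibitem{CEMT} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, and J.~A. Tropp. Faster linear algebra algorithms with structured random matrices. arXiv:2508.21189, 2025.

\bibitem{CCF} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. In \emph{ICALP}, 2002.

\bibitem{CCKW} N.~Chepurko, K.~L. Clarkson, P.~Kacham, and D.~P. Woodruff. Near-optimal algorithms for linear algebra in the current matrix multiplication time. In \emph{SODA}, 2022. arXiv:2107.08090.

\bibitem{CW} K.~L. Clarkson and D.~P. Woodruff. Low rank approximation and regression in input sparsity time. In \emph{STOC}, 2013. arXiv:1207.6365.

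\bibitem{Cohen} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem{CLMMPS} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford. Uniform sampling for matrix approximation. In \emph{ITCS}, 2015. arXiv:1408.5099.

\bibitem{DLDM} M.~Derezi\'nski, Z.~Liao, E.~Dobriban, and M.~W. Mahoney. Sparse sketches with small inversion bias. In \emph{COLT}, 2021. arXiv:2011.10695.

\bibitem{DMMW} P.~Drineas, M.~Magdon-Ismail, M.~W. Mahoney, and D.~P. Woodruff. Fast approximation of matrix coherence and statistical leverage. \emph{J. Mach. Learn. Res.}, 13:3475--3506, 2012.

\bibitem{DMMS} P.~Drineas, M.~W. Mahoney, S.~Muthukrishnan, and T.~Sarl\'os. Faster least squares approximation. \emph{Numer. Math.}, 117, 2011.

\bibitem{Heidary} D.~Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.

\bibitem{JVV} M.~R. Jerrum, L.~G. Valiant, and V.~V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, 43, 1986.

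\bibitem{MM} X.~Meng and M.~W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. In \emph{STOC}, 2013.

\bibitem{NDM} S.~Na, M.~Derezi\'nski, and M.~W. Mahoney. Hessian averaging in stochastic Newton methods achieves superlinear convergence. \emph{Math. Program.}, 201, 2023.

\bibitem{NN} J.~Nelson and H.~L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.

\bibitem{Rosenthal} J.~S. Rosenthal. Minorization conditions and convergence rates for Markov chain Monte Carlo. \emph{J. Amer. Statist. Assoc.}, 90:558--566, 1995.

\bibitem{SS} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. In \emph{STOC}, 2008.

\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.}, 41, 2013.

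\bibitem{TZ} M.~Thorup and Y.~Zhang. Tabulation based 4-universal hashing with applications to second moment estimation. In \emph{SODA}, 2004.

\bibitem{Tropp} J.~A. Tropp. Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.}, 3, 2011.

\bibitem{Woodruff} D.~P. Woodruff. Sketching as a tool for numerical linear algebra. \emph{Found. Trends Theor. Comput. Sci.}, 10, 2014. arXiv:1411.4357.

\end{thebibliography}

\end{document}
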